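\documentclass[11pt,a4paper]{article}

\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\numberwithin{equation}{section}

\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\rank}{rank}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\bY}{\bar{\mathcal{Y}}}
\newcommand{\CM}{\mathcal{C}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Sch}{\mathcal{S}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\fgl}{\mathfrak{gl}}
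\newcommand{\ve}{\varepsilon}

\title{Finite-dimensional representations and the center\\ of the affine Yangian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We classify the finite-dimensional representations of the affine Yangian $Y_{\ve_1,\ve_2}(\hat{\fsl}_N)$ and determine its center, for $N\geq 3$ and $\ve_1+\ve_2\neq 0$.
Nontrivial finite-dimensional modules exist only when $\ve_1\ve_2=0$.
In that case the simple ones are parametrized by the points of the trigonometric Calogero-Moser spaces.
For the same parameters the center is a polynomial algebra in infinitely many variables, which acts on these modules by traces of the Calogero-Moser matrices.
\end{abstract}

\section{Introduction}

Drinfeld \cite{D2} classified the finite-dimensional simple modules over the Yangian of a simple Lie algebra by tuples of polynomials.
His presentation makes sense for Cartan matrices of affine type, and in type $A_{N-1}^{(1)}$ it admits two parameters $\ve_1,\ve_2$, as Guay \cite{G1} found.
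The resulting affine Yangian acts on the equivariant homology of cyclic quiver varieties by Varagnolo \cite{Va}.
Kodera \cite{K1} identified the simplest of these modules with the Fock space, on which Uglov \cite{U} had constructed a Yangian action from the spin Calogero-Sutherland model.

These are highest weight modules of infinite dimension, as are the evaluation modules studied in \cite{K2,BMRT}.
Two basic questions are not answered by such constructions.
What are the finite-dimensional modules of the affine Yangian, and what is its center?
We answer both.
The answers depend on whether $\ve_1\ve_2$ vanishes, and we call the parameters \emph{critical} if it does.

Let $N\geq 3$ and $\hbar=\ve_1+\ve_2\neq 0$, and write $\Y=Y_{\ve_1,\ve_2}(\hat{\fsl}_N)$.
The trigonometric Calogero-Moser space is
\[
\CM_n=\{(X,Y)\in GL_n\times\fgl_n \mid \rank(XYX^{-1}-Y+\hbar)=1\}/GL_n .
\]
It is a smooth irreducible affine variety of dimension $2n$ \cite{W,O}.
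We take $\CM_0$ to be a point.

\begin{thm}[Proposition~\ref{prop:noncrit} and Theorem~\ref{thm:class}]\label{thm:A}
If $\ve_1\ve_2\neq 0$, then all generators of $\Y$ act by zero on every finite-dimensional module.
If $\ve_1\ve_2=0$, then the category of finite-dimensional $\Y$-modules is equivalent to the category of coherent sheaves with finite support on $\bigsqcup_{n\geq 0}\CM_n$.
The simple module $L(X,Y)$ attached to a point of $\CM_n$ has dimension $N^n$.
\end{thm}

So the role of a Drinfeld polynomial is played by a pair of matrices.
The polynomial $\det(u-Y)$ still describes the highest weight, but it no longer determines the module.

\begin{thm}[Theorem~\ref{thm:center}]\label{thm:B}
Let $c\in\Y$ be the central element of $\hat{\fsl}_N$.
There are elements $z_{k,r}\in\Y$ $(k\in\Z$, $r\geq 0)$ with the following properties.
\begin{itemize}
\item If $\ve_1\ve_2\neq0$, the center of $\Y$ is the polynomial algebra $\C[c,z_{0,0}]$.
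\item If $\ve_1\ve_2=0$, the center of $\Y$ is the polynomial algebra in $c$ and all $z_{k,r}$, and $\Y$ is free over it.
The element $z_{k,r}$ acts on $L(X,Y)$ by $\tr(X^kY^r)$.
\end{itemize}
\end{thm}

This is an analog of the theorem of Feigin-Frenkel \cite{FF} on affine Lie algebras at the critical level.
Here the critical condition concerns the parameters, the level $c$ is arbitrary, and no completion is needed.

Let us compare these results with earlier work.
Varagnolo-Vasserot \cite{VV} proved a Schur-Weyl duality for quantum toroidal algebras, and observed that nontrivial finite-dimensional modules require a root of unity condition on the parameters.
The first half of Theorem~\ref{thm:A} is the easy additive version of that observation.
See also \cite{MZ} for a related algebra of rank one.
Guay \cite{G1} constructed a functor from modules over the trigonometric Cherednik algebra of $\fS_n$ to $\Y$-modules.
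He proved that for $n+2<N$ it is an equivalence onto the integrable modules whose $\fsl_N$-constituents all occur in $(\C^N)^{\otimes n}$.
The modules $L(X,Y)$ come from his functor together with the results of Etingof-Ginzburg \cite{EG} and Oblomkov \cite{O} on Cherednik algebras at $t=0$.
Their restrictions to the Yangian of $\fsl_N$ go back to the study of spin chains in \cite{BGHP}.
What is new in Theorem~\ref{thm:A} is that there are no other modules, with no assumption on the weights and no bound on $n$.
To our knowledge the center at critical parameters has not been determined before.

The proofs use all the Schur-Weyl functors at once.
This idea appears in Guay's proof of the PBW theorem \cite{G2} and in the work of Etingof-Kalinov-Rains \cite{EKR}.
One commutator formula, Lemma~\ref{lem:comm}, is used twice.
It produces the elements $z_{k,r}$, and it forces the highest weight of a finite-dimensional module to be a multiple of the first fundamental weight.
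We then identify the algebra acting on the highest weight space by the method of Feigin-Loktev \cite{FL} and Chari-Fourier-Khandai \cite{CFK}.
The cases $N=2$ and $\hbar=0$ are not treated.

The sections are arranged as follows.
Section~\ref{sec:Y} introduces the affine Yangian and settles the finite-dimensional modules for noncritical parameters.
Section~\ref{sec:SW} recalls the Cherednik algebra and the Schur-Weyl functor, and studies highest weight spaces.
The center is determined in Section~\ref{sec:center}.
The classification is completed in Section~\ref{sec:fd}.

\section{Affine Yangian}\label{sec:Y}

\subsection{Definition}

We work over $\C$.
Fix $N\geq3$ and $\ve_1,\ve_2\in\C$ with $\hbar=\ve_1+\ve_2\neq0$.
Let $(a_{ij})_{i,j\in\Z/N\Z}$ be the Cartan matrix of type $A_{N-1}^{(1)}$.
Put $m_{i,i-1}=1$, $m_{i,i+1}=-1$, and $m_{ij}=0$ otherwise.
We write $\{a,b\}=ab+ba$.
The following is the presentation of \cite[Definition~5.1]{K1}.

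\begin{dfn}
The affine Yangian $\Y$ has generators $x_{i,r}^{\pm},h_{i,r}$ $(i\in\Z/N\Z$, $r\geq0)$ and relations
\begin{gather}
[h_{i,r},h_{j,s}]=0,\quad [x_{i,r}^+,x_{j,s}^-]=\delta_{ij}h_{i,r+s},\quad [h_{i,0},x_{j,s}^\pm]=\pm a_{ij}x_{j,s}^\pm, \label{Y1}\\
[h_{i,r+1},x_{j,s}^\pm]-[h_{i,r},x_{j,s+1}^\pm]=\pm a_{ij}\tfrac{\hbar}{2}\{h_{i,r},x_{j,s}^\pm\}-m_{ij}\tfrac{\ve_1-\ve_2}{2}[h_{i,r},x_{j,s}^\pm], \label{Y2}\\
[x^\pm_{i,r+1},x_{j,s}^\pm]-[x^\pm_{i,r},x_{j,s+1}^\pm]=\pm a_{ij}\tfrac{\hbar}{2}\{x^\pm_{i,r},x_{j,s}^\pm\}-m_{ij}\tfrac{\ve_1-\ve_2}{2}[x^\pm_{i,r},x_{j,s}^\pm], \label{Y3}\\
\sum_{w\in\fS_{1-a_{ij}}}[x^\pm_{i,r_{w(1)}},[\cdots,[x^\pm_{i,r_{w(1-a_{ij})}},x^\pm_{j,s}]\cdots]]=0\quad(i\neq j). \label{Y4}
\end{gather}
\end{dfn}

The substitution $i\mapsto -i$ exchanges $\ve_1$ and $\ve_2$.
We therefore assume from now on that $\ve_1\neq0$, so the critical case is $\ve_2=0$.

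The generators with $r=0$ give a homomorphism from $U(\hat{\fsl}_N)$, where $\hat{\fsl}_N=\fsl_N\otimes\C[\xi^{\pm1}]\oplus\C c$ and $c=\sum_i h_{i,0}$.
We write $x(k)$ for the image of $x\otimes\xi^k$, and $H_j=E_{jj}-E_{j+1,j+1}$.
Put $\bY=\Y/(c)$.
Let $\Y^\pm$ be the subalgebra generated by the $x^\pm_{i,r}$.
Let $\Y[\beta]$ be the space of weight $\beta$ for the adjoint action of the Cartan subalgebra of $\fsl_N$.

Set $h_i(u)=1+\hbar\sum_r h_{i,r}u^{-r-1}$, and define
\[
g_{ii}(w)=\frac{w+\hbar}{w-\hbar},\qquad g_{i,i-1}(w)=\frac{w-\ve_2}{w+\ve_1},\qquad g_{i,i+1}(w)=\frac{w-\ve_1}{w+\ve_2},
\]
with $g_{ij}=1$ otherwise.
We use the notation $\sigma^p x^\pm_{j,s}=x^\pm_{j,s+p}$.
The relations between $h_{i,r}$ and $x^\pm_{j,s}$ say that
\[
h_i(u)x_{j,s}^\pm h_i(u)^{-1}=g_{ij}(u-\sigma)^{\pm1}x_{j,s}^\pm .
\]
Equivalently,
\begin{equation}\label{eq:log}
[\log h_i(u),x_{j,s}^\pm]=\pm\log g_{ij}(u-\sigma)\,x_{j,s}^\pm .
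\end{equation}
Put $\psi(u)=\sum_i\log h_i(u)$.
Then
\begin{equation}\label{eq:psi}
[\psi(u),x^\pm_{j,s}]=\pm\log G(u-\sigma)\,x^\pm_{j,s},\qquad G(w)=\frac{(w+\hbar)(w-\ve_1)(w-\ve_2)}{(w-\hbar)(w+\ve_1)(w+\ve_2)}.
\end{equation}
We have $\log G(w)=2\hbar\ve_1\ve_2w^{-3}+\cdots$, and $G=1$ when $\ve_2=0$.

\subsection{Noncritical parameters}

\begin{prop}\label{prop:noncrit}
Let $L$ be a finite-dimensional $\Y$-module.
Then $c$ acts by zero on $L$.
If $\ve_1\ve_2\neq0$, all generators act by zero.
\end{prop}

\begin{proof}
The $h_{i,0}$ are diagonalizable on $L$ by the theory of $\fsl_2$, hence so is $c$.
On each eigenspace $2c=[H_1(1),H_1(-1)]$ has trace zero.
Thus $c$ acts by zero.

Let $\psi_3$ be the coefficient of $u^{-3}$ in $\psi(u)$.
By (\ref{eq:psi}), $E_{12}(k)$ is an eigenvector of $\ad\psi_3$ with eigenvalue $2\hbar\ve_1\ve_2(Nk+1)$.
If $\ve_1\ve_2\neq0$ these eigenvalues are distinct, so some $E_{12}(k)$ acts by zero.
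It generates $\hat{\fsl}_N$ as an ideal, so every $h_{i,0}$ acts by zero.
The assertion now follows from (\ref{Y1}).
\end{proof}

\begin{rem}
The same argument applies to the one-parameter Yangian of any affine type other than $A_1^{(1)}$; compare \cite{AGW}, where the element below also appears.
Write $\delta=\sum a_i\alpha_i$ and $b_{ij}=(\alpha_i,\alpha_j)$.
The coefficient of $u^{-3}$ in $\sum a_i\log h_i(u)$ acts on the root space of $\delta$ by $\hbar^3/12$ times
\[
\sum_{i,j}a_ia_jb_{ij}^3=\sum_{i<j}a_ia_j|b_{ij}|(b_{ii}^2+b_{jj}^2-2b_{ij}^2)>0 .
\]
Hence these Yangians have only trivial finite-dimensional modules.
\end{rem}

\subsection{Associated graded algebra}

Let $A=\C[\xi^{\pm1},\eta]$, graded by the degree in $\eta$.
Let $\fs=\fsl_N\otimes A\oplus\Omega^1_A/dA$ be the universal central extension of $\fsl_N\otimes A$, with bracket
\[
[x\otimes a,x'\otimes b]=[x,x']\otimes ab+\tr(xx')\,b\,da .
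\]
Write $\omega_{k,r}$ for the class of $\xi^{k-1}\eta^r d\xi$.
The center $\Omega^1_A/dA$ has a basis consisting of $c=\omega_{0,0}$ and the $\omega_{k,r}$ with $k\in\Z$, $r\geq1$.

It is known that $\fs$ is presented by (\ref{Y1})--(\ref{Y4}) with $\ve_1=\ve_2=0$; see \cite{MRY,E} and \cite[Section~4]{GRW}.
The generators are
\begin{gather*}
x^+_{i,r}=E_{i,i+1}\otimes\eta^r,\qquad x^-_{i,r}=E_{i+1,i}\otimes\eta^r\qquad(1\leq i<N),\\
x^+_{0,r}=E_{N1}\otimes\xi\eta^r,\qquad x^-_{0,r}=E_{1N}\otimes\xi^{-1}\eta^r ,
\end{gather*}
and $\sum_ih_{i,r}=\omega_{0,r}$.
The $x^\pm_{i,r}$ generate the subalgebra $\fs^\pm$ spanned by the elements of positive, respectively negative, affine weight.
This subalgebra is presented by (\ref{Y3}) and (\ref{Y4}) with $\ve_1=\ve_2=0$, because $\ad x^\mp_{j,s}$ sends these relations into the ideal which they generate.

Filter $\Y$ and $\Y^\pm$ by giving $x^\pm_{i,r}$ and $h_{i,r}$ degree $r$.
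We obtain surjections
\begin{equation}\label{eq:gr}
U(\fs)\to\gr\Y,\qquad U(\fs^\pm)\to\gr\Y^\pm .
\end{equation}
A \emph{lift} of a homogeneous element of $\fs$ of degree $r$ is an element of filtration degree at most $r$ with the same class in $\gr\Y$.
Lifts of elements of $\fs^\pm$ are taken in $\Y^\pm$, with respect to its own filtration.

For each $m\geq0$, the relations show that there is a derivation $\partial_m$ of $\Y$ with
\[
\partial_m(x^\pm_{0,r})=\pm x^\pm_{0,r+m}
\]
which kills the other generators.
It corresponds under (\ref{eq:gr}) to the action of the vector field $\eta^m\xi\,\partial/\partial\xi$ on $\fs$.
This vector field sends $\omega_{k,1}$ to $\frac{k}{m+1}\omega_{k,m+1}$.

\section{Schur-Weyl functor}\label{sec:SW}

\subsection{Cherednik algebra}

Put $t=N\ve_2$.
The trigonometric Cherednik algebra $\mathbf{H}=\mathbf{H}_n$ is generated by $\fS_n=\langle s_1,\dots,s_{n-1}\rangle$, an invertible element $\pi$, and commuting elements $y_1,\dots,y_n$.
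The relations are
\begin{gather*}
s_ay_a=y_{a+1}s_a-\hbar,\qquad s_ay_b=y_bs_a\ \ (b\neq a,a+1),\\
\pi y_a=y_{a+1}\pi,\qquad \pi s_a=s_{a+1}\pi\ \ (a\leq n-2),\qquad \pi^2s_{n-1}=s_1\pi^2,
\end{gather*}
where $y_{a+n}=y_a-t$.
We set $\mathbf{H}_0=\C$.
Extend the notation $s_a$ to $a\in\Z$ by $s_{a+1}=\pi s_a\pi^{-1}$.
Let $s_{ab}$ denote a transposition, with $s_{aa}=1$.

The elements $X_1=s_1\cdots s_{n-1}\pi^{-1}$ and $X_{a+1}=s_aX_as_a$ commute and are permuted by $\fS_n$.
For $1\leq a,b\leq n$ the relations give
\begin{equation}\label{eq:yX}
[y_a,X_b]=\hbar X_{\max(a,b)}s_{ab}\ \ (a\neq b),\qquad [y_1+\cdots+y_n,X_b]=-tX_b .
\end{equation}
We filter $\mathbf{H}$ by the degree in the $y_a$, which we call the \emph{order}.
The PBW theorem for $\mathbf{H}$ says that $\gr\mathbf{H}=A^{\otimes n}\rtimes\fS_n$, where $X_a$ and $y_a$ have symbols $\xi$ and $\eta$ in the $a$-th factor.
If $e$ is the symmetrizer of $\fS_n$, then $\gr e\mathbf{H}e=(A^{\otimes n})^{\fS_n}$.

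For $t\neq0$ the center of $e\mathbf{H}e$ is $\C$.
Indeed the Dunkl embedding realizes $e\mathbf{H}e$ by differential operators.
The symbol of a central element Poisson commutes with all of $(A^{\otimes n})^{\fS_n}$, so it is constant.

The algebra $\mathbf{H}$ is the localization of the rational Cherednik algebra at $X_1\cdots X_n$ \cite{S}.
This gives the following form of a known theorem.

\begin{thm}[Etingof-Ginzburg \cite{EG}, Oblomkov \cite{O}]\label{thm:EG}
Let $t=0$.
\begin{enumerate}
\item $\mathbf{H}$ is an Azumaya algebra over its center $Z(\mathbf{H})$.
The center contains the symmetric Laurent polynomials in the $X_a$ and the symmetric polynomials in the $y_a$.
Every simple module is isomorphic to the regular representation of $\fS_n$.
\item We have $\mathbf{H}e\mathbf{H}=\mathbf{H}$ and $Z(\mathbf{H})\cong e\mathbf{H}e$.
\item Let $\fS_{n-1}$ be the stabilizer of $1$.
Sending a simple module $M$ to the pair $(X,Y)=(X_1,y_1)$ acting on $M^{\fS_{n-1}}$ gives an isomorphism $\operatorname{Spec}Z(\mathbf{H})\cong\CM_n$.
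\end{enumerate}
\end{thm}

\subsection{Yangian action}

We write out Guay's functor \cite{G1} in our conventions.
Consider nondecreasing sequences of integers $d=(d_i)_{i\in\Z}$ with $d_{i+N}=d_i+n$.
Put $I_i=\{d_{i-1}+1,\dots,d_i\}$.
Let $\fS_d$ be generated by those $s_a$ for which $a$ and $a+1$ lie in the same block $I_i$.
For an $\mathbf{H}$-module $M$ and $m\in M^{\fS_d}$, define
\begin{align}
x^+_{i,r}m&=\sum_{a=d_{i-1}+1}^{d_i+1}s_{a,d_i+1}\,(y_{d_i+1}+i\ve_2)^r m,\label{eq:xp}\\
x^-_{i,r}m&=\sum_{a=d_i}^{d_{i+1}}s_{d_i,a}\,(y_{d_i}+i\ve_2)^r m,\label{eq:xm}\\
h_i(u)m&=\prod_{a\in I_i}\frac{u-y_a-i\ve_2+\hbar}{u-y_a-i\ve_2}\prod_{a\in I_{i+1}}\frac{u-y_a-i\ve_2-\hbar}{u-y_a-i\ve_2}\,m .\label{eq:h}
\end{align}
Here $x^\pm_{i,r}m$ lies in $M^{\fS_{d'}}$, where $d'$ is obtained by adding $\pm1$ to all $d_j$ with $j\equiv i \bmod N$.
It is zero if $d'$ is not nondecreasing.

These operators on $\bigoplus_dM^{\fS_d}$ depend only on $i$ modulo $N$.
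They commute with the maps $\pi\colon M^{\fS_d}\to M^{\fS_{d+1}}$.
Identifying summands by $\pi$, we may take $d_0=0$.
We obtain operators on
\[
\F(M)=\bigoplus_\gamma M^{\fS_\gamma},
\]
where $\gamma=(\#I_1,\dots,\#I_N)$ runs over the compositions of $n$ with $N$ nonnegative parts.
Let $e_\gamma$ be the symmetrizer of $\fS_\gamma$.
The operators are elements of the algebra $\Sch_n=\bigoplus_{\gamma,\gamma'}e_{\gamma'}\mathbf{H}e_\gamma$.

\begin{prop}[Drinfeld \cite{D1}, Guay \cite{G1}]
The formulas {\rm(\ref{eq:xp})--(\ref{eq:h})} define a homomorphism $\rho_n\colon\bY\to\Sch_n$.
\end{prop}

\begin{proof}
A defining relation involves at most two vertices, so it avoids some vertex $l$.
Then $d_l$ stays fixed.
The relation is an identity in the degenerate affine Hecke algebra generated by the $y_a$ and the transpositions on $I_{l+1}\cup\cdots\cup I_{l+N}$.
It can be tested on the faithful polynomial representation.
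There we regard an element of $M^{\fS_d}$ as a function of the sets of variables indexed by the blocks, and
\begin{align*}
(x^+_{i,r}f)(I_i,I_{i+1})&=\sum_{a\in I_i}(y_a+i\ve_2)^r\prod_{b\in I_i\setminus a}\frac{y_a-y_b+\hbar}{y_a-y_b}\,f(I_i\setminus a,I_{i+1}\cup a),\\
(x^-_{i,r}f)(I_i,I_{i+1})&=\sum_{a\in I_{i+1}}(y_a+i\ve_2)^r\prod_{b\in I_{i+1}\setminus a}\frac{y_a-y_b-\hbar}{y_a-y_b}\,f(I_i\cup a,I_{i+1}\setminus a).
\end{align*}
Up to a shift of the spectral parameter at each vertex, these are the standard formulas for the Yangian of $\fsl_N$ on the equivariant cohomology of cotangent bundles of partial flag varieties \cite{Va}.
The shift by $i\ve_2$ yields exactly the functions $g_{ij}$ in (\ref{eq:log}).
Finally $c$ acts by $\sum_i(\#I_i-\#I_{i+1})=0$.
\end{proof}

Let $V=\C^N$.
We identify $(M\otimes V^{\otimes n})^{\fS_n}$ with $\F(M)$ by taking the components along the nondecreasing words in $1,\dots,N$.
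For $x\in\fgl_N$, let $x^{(a)}$ be its action on the $a$-th factor of $V^{\otimes n}$, and define
\[
x(k)=\sum_aX_a^k\,x^{(a)}\in\Sch_n .
\]
By (\ref{eq:xp}) and (\ref{eq:xm}), this agrees with $\rho_n(x(k))$ for $x\in\fsl_N$.
The same identification gives
\[
\gr\Sch_n=(\Mat_N(A)^{\otimes n})^{\fS_n}.
\]
For an associative algebra $B$ and $b\in B$, write $\Delta_n(b)=\sum_ab^{(a)}\in B^{\otimes n}$.
Checking on generators, we see that $\gr\rho_n$ sends $b\in\fsl_N\otimes A$ to $\Delta_n(b)$ and kills $\Omega^1_A/dA$.

\subsection{Highest weight space}

\begin{lem}\label{lem:sym}
Let $B$ be an associative algebra with an ordered basis containing $1$.
The products $\Delta_n(b_1)\cdots\Delta_n(b_l)$, where $l\leq n$ and $b_1\leq\cdots\leq b_l$ are basis elements different from $1$, form a basis of $(B^{\otimes n})^{\fS_n}$.
Moreover, regarding $B$ as a Lie algebra, the map $U(B)\to\prod_n(B^{\otimes n})^{\fS_n}$ is injective.
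\end{lem}

\begin{proof}
Such a product is a nonzero multiple of the symmetrization of $b_1\otimes\cdots\otimes b_l\otimes1^{\otimes(n-l)}$, plus tensors with fewer than $l$ factors different from $1$.
This proves the first assertion.
The second follows by taking $n$ large, since $\Delta_n(1)=n$.
\end{proof}

Let $\varpi_1$ be the highest weight of $V$.
The space of weight $n\varpi_1$ in $\F(M)$ is $eM$.
Restricting $\rho_n$ to it gives a homomorphism $\rho_n^{\rm top}\colon\Y[0]\to e\mathbf{H}e$.

\begin{prop}\label{prop:top}
The homomorphism $\rho_n^{\rm top}$ is surjective.
Let $L$ be a $\bY$-module which is a sum of $\fsl_N$-weight spaces, and suppose that all its weights are weights of $V^{\otimes n}$.
Then the action of $\Y[0]$ on $L_{n\varpi_1}$ factors through $\rho_n^{\rm top}$.
\end{prop}

\begin{proof}
Let $J$ be the left ideal of $\Y$ generated by the following:
\begin{itemize}
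\item the element $c$,
\item the elements $h_{i,0}-n\delta_{i1}$ for $1\leq i<N$,
\item the spaces $\Y[\beta]$ for which $n\varpi_1+\beta$ is not a weight of $V^{\otimes n}$.
\end{itemize}
Then $J$ kills $L_{n\varpi_1}$, and $\rho_n^{\rm top}$ kills $J\cap\Y[0]$.
Put $W=\Y/J$.
It suffices to show that the induced filtered map $W_{n\varpi_1}\to e\mathbf{H}e$ is bijective.

By (\ref{eq:gr}), $\gr W$ is an $\fs$-module generated by a vector $w$ of weight $n\varpi_1$.
All its weights are weights of $V^{\otimes n}$.
Hence $w$ is killed by $E_{ij}\otimes A$ for $i<j$, and by $E_{j+1,j}\otimes A$ for $2\leq j<N$.
Taking brackets, we obtain
\[
(H_j\otimes ab+b\,da)\,w=0\qquad(2\leq j<N,\ a,b\in A).
\]
The case $a=1$ gives $(H_j\otimes A)w=0$.
Since $N\geq3$, it follows that $\Omega^1_A/dA$ kills $w$, and so it kills $\gr W$.
Therefore $(\gr W)_{n\varpi_1}$ is spanned by the vectors $(H_1\otimes a_1)\cdots(H_1\otimes a_l)w$.

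We also have $E_{21}^{\,n+1}w=0$.
Apply $(E_{12}\otimes a_1)\cdots(E_{12}\otimes a_{n+1})$ to this relation.
The result is $(n+1)!\,(H_1\otimes a_1)\cdots(H_1\otimes a_{n+1})w$ plus a combination of shorter products.
So $(\gr W)_{n\varpi_1}$ is spanned by the products with $l\leq n$ in which the $a_i$ are monomials different from $1$.
Their images $\Delta_n(a_1)\cdots\Delta_n(a_l)$ form a basis of $\gr e\mathbf{H}e$ by Lemma~\ref{lem:sym}.
Thus the associated graded map is bijective, and hence so is the map itself.
\end{proof}

\section{Center}\label{sec:center}

\subsection{Trace elements}

For $1\leq i\leq N$, let $\theta_i\in\Sch_n$ act on each $M^{\fS_\gamma}$ by $\sum_{a\in I_i}y_a$.
Put $\tilde h_i=h_{i,1}-\frac{\hbar}{2}h_{i,0}^2$.
This is the coefficient of $u^{-2}$ in $\hbar^{-1}\log h_i(u)$.
By (\ref{eq:h}), for $1\leq i<N$ we have
\begin{equation}\label{eq:theta}
\rho_n(\tilde h_i)=\theta_i-\theta_{i+1}+(i\ve_2-\tfrac{\hbar}{2})E_{ii}(0)-(i\ve_2+\tfrac{\hbar}{2})E_{i+1,i+1}(0).
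\end{equation}

\begin{lem}\label{lem:comm}
Let $1\leq i<j\leq N$.
Then $[\theta_i,E_{jj}(k)]=[\theta_j,E_{ii}(k)]$ in $\Sch_n$ for all $k\neq0$.
Denote this element by $C_{ij}(k)=C_{ji}(k)$.
For $k\geq1$ we have
\begin{align*}
C_{ij}(k)&=\hbar\sum_{p=0}^{k-1}E_{ij}(p)E_{ji}(k-p)-\hbar k\,E_{ii}(k),\\
C_{ij}(-k)&=-\hbar\sum_{p=0}^{k-1}E_{ij}(p-k)E_{ji}(-p)+\hbar k\,E_{ii}(-k).
\end{align*}
\end{lem}

\begin{proof}
For $a<b$ and $k\geq1$, (\ref{eq:yX}) gives
\begin{align*}
[y_a,X_b^k]&=[y_b,X_a^k]=\hbar\sum_{p=0}^{k-1}X_a^pX_b^{k-p}s_{ab},\\
[y_a,X_b^{-k}]&=[y_b,X_a^{-k}]=-\hbar\sum_{p=0}^{k-1}X_a^{p-k}X_b^{-p}s_{ab}.
\end{align*}
On $M^{\fS_\gamma}$ the element $E_{jj}(k)$ acts by $\sum_{b\in I_j}X_b^k$, and
\[
E_{ij}(p)E_{ji}(q)=E_{ii}(p+q)+\sum_{a\in I_i,\,b\in I_j}X_a^pX_b^q\,s_{ab}.
\]
Summing the first two formulas over $a\in I_i$ and $b\in I_j$ proves the assertion.
\end{proof}

Put $p_k=\sum_aX_a^k$.

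\begin{prop}\label{prop:z}
There are elements $z_{k,r}\in\Y$ $(k\in\Z$, $r\geq0)$ with the following properties.
\begin{enumerate}
\item $z_{k,r}$ is a lift of a nonzero multiple of $\omega_{k,r+1}$.
It lies in $\Y^+$ if $k>0$ and in $\Y^-$ if $k<0$.
\item For every $n$, $\rho_n(z_{k,r})$ has order at most $r$, and its symbol in that order is $\Delta_n(\xi^k\eta^r)$.
\item For $k\neq0$ we have $\rho_n(z_{k,0})=p_k$ and $z_{k,r}=k^{-1}\partial_r(z_{k,0})$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $k\neq0$, and let $\pm$ be its sign.
By (\ref{eq:yX}) we have $[\sum_i\theta_i,E_{jj}(k)]=-tkE_{jj}(k)$.
Together with (\ref{eq:theta}) this gives
\[
\rho_n([\tilde h_1,H_1(k)])=-tk\bigl(E_{11}(k)+E_{22}(k)\bigr)-\sum_{j\neq1}C_{1j}(k)-\sum_{j\neq2}C_{2j}(k)-2C_{12}(k).
\]
The quadratic terms in Lemma~\ref{lem:comm} are images of elements of $\Y^\pm$ of degree $0$ which do not depend on $n$.
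The same is true of $E_{ii}(k)-p_k/N$.
Modulo such terms, each $C_{ij}(k)$ equals $-\hbar kp_k/N$.
So the right-hand side equals
\[
\frac{2k}{N}(N\hbar-t)\,p_k=2k\ve_1p_k .
\]
By (\ref{eq:log}), $[\tilde h_1,H_1(k)]$ lies in $\Y^\pm$.
It is a lift of $2\xi^kd\eta=-2k\omega_{k,1}$.
Subtracting the terms of degree $0$ and dividing by $2k\ve_1$, we obtain $z_{k,0}\in\Y^\pm$.
It lifts $-\omega_{k,1}/\ve_1$ and satisfies $\rho_n(z_{k,0})=p_k$.

Define $z_{k,r}=k^{-1}\partial_r(z_{k,0})$, which is consistent for $r=0$.
It lifts $-\omega_{k,r+1}/((r+1)\ve_1)$.
The relations of $\mathbf{H}$ show that there is a derivation $\delta_r$ which kills $\fS_n$ and the $y_a$, and satisfies $\delta_r(\pi^{-1})=\pi^{-1}y_1^r$.
We have
\begin{equation}\label{eq:delta}
\rho_n\circ\partial_r=\delta_r\circ\rho_n,\qquad \delta_r(X_1)=X_1y_1^r .
\end{equation}
The first equality is checked on generators, since only $\rho_n(x^\pm_{0,s})$ involves $\pi^{\mp1}$.
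Hence $\rho_n(z_{k,r})=k^{-1}\delta_r(p_k)$ has the required symbol.

It remains to treat $k=0$.
Let $i(a)$ be the index of the block containing $a$.
By (\ref{eq:h}),
\[
\rho_n(\psi(u))=\sum_{a=1}^n\phi(u-y_a-i(a)\ve_2),\qquad \phi(w)=\log\frac{(w+\hbar)(w-\ve_1)}{w(w+\ve_2)}.
\]
Since $\phi(w)=-\hbar\ve_1w^{-2}+\cdots$, we can define $z_{0,r}$ by
\begin{equation}\label{eq:z0}
\psi(u)=\hbar c\,u^{-1}+\sum_{r\geq0}\frac{(-1)^r}{r!}\phi^{(r)}(u)\,z_{0,r}.
\end{equation}
Then $z_{0,r}$ lifts $-\omega_{0,r+1}/((r+1)\ve_1)$, and $\rho_n(z_{0,r})=\sum_a(y_a+i(a)\ve_2)^r$.
\end{proof}

\subsection{PBW basis}

Consider the basis of $\fsl_N\otimes A$ formed by the $E_{ij}\otimes\xi^k\eta^r$ $(i\neq j)$ and the $H_j\otimes\xi^k\eta^r$.
For each element $b$ of this basis choose a lift $\tilde b$.
We take $\tilde b\in\Y^\pm$ if $b\in\fs^\pm$, and $\tilde b=h_{j,r}$ if $b=H_j\otimes\eta^r$.
Order the family consisting of $c$, the $\tilde b$ and the $z_{k,r}$ so that the elements of $\Y^-$ come first and those of $\Y^+$ last.

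Write $R$ for the polynomial ring in all the symbols $h_{i,r}$, and $R_j$ for the subring generated by the $h_{j,r}$ with $j$ fixed.

The PBW theorem for $\Y$ is due to Guay \cite{G2} for $N\geq4$; see also \cite{BT,GRW,DPSSV}.
We include a proof because we need the additional statements (i) and (ii) below.

\begin{thm}\label{thm:PBW}
\begin{enumerate}
\item The map $\bY\to\prod_n\Sch_n$ is injective.
For the filtration induced by the order, $\gr\bY\cong U(\fgl_N\otimes A)$.
\item For each $j$, the multiplication maps $R_j\otimes\Y^+\to\bY$ and $\Y^-\otimes R_j\to\bY$ are injective.
\item The ordered monomials in $c$, $\tilde b$, $z_{k,r}$ form a basis of $\Y$.
\end{enumerate}
\end{thm}

\begin{proof}
By (\ref{eq:gr}) the ordered monomials span $\Y$.
Likewise, those in the elements of $\Y^\pm$ span $\Y^\pm$.

Give order $r$ to $z_{k,r}$, and to $\tilde b$ when $b$ has degree $r$.
Under $\rho_n$ their symbols are the images under $\Delta_n$ of a basis of $\Mat_N(A)$.
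Take a nontrivial linear combination of ordered monomials not involving $c$, and let $D$ be the largest order that occurs.
Its symbol of order $D$ in $\gr\Sch_n$ is the image of a nonzero element of $U(\fgl_N\otimes A)$ independent of $n$.
By Lemma~\ref{lem:sym} this image is nonzero for some $n$.
Hence these monomials form a basis of $\bY$, and (i) holds.

The generators $c$, $z_{0,r}$, $h_{j,r}$ $(j\neq0)$ of $R$ are related to the $h_{i,r}$ by a triangular change of variables.
It follows that $\bY\cong\Y^-\otimes R/(c)\otimes\Y^+$.
This gives (ii), since $R_j$ injects into $R/(c)$.

For (iii), let $\tilde\Y$ be the algebra defined by (\ref{Y1}) and (\ref{Y2}) alone.
Then $\tilde\Y=T^-\otimes R\otimes T^+$, where $T^\pm$ is the free algebra on the $x^\pm_{i,r}$.
To see this, use the coefficients of the $\log h_i(u)$ as generators of $R$, and apply the diamond lemma to (\ref{eq:log}) and (\ref{Y1}).
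The only overlap that is not immediate is resolved by the equality $[x^+_{i,r+1},x^-_{i,s}]=[x^+_{i,r},x^-_{i,s+1}]$.

Let $K^\pm$ be the kernel of $T^\pm\to\Y^\pm$.
It is stable under the adjoint action of the coefficients of $\log h_i(u)$.
The relations give
\begin{equation}\label{eq:tri}
[x^-_{j,r},T^+]\subset R_j\otimes T^+,\qquad [x^+_{j,r},T^-]\subset T^-\otimes R_j .
\end{equation}
By (ii) we deduce $[x^-_{j,r},K^+]\subset R_j\otimes K^+$, and similarly for $K^-$.
Therefore $K^-\otimes R\otimes T^++T^-\otimes R\otimes K^+$ is a two-sided ideal of $\tilde\Y$.
It contains the relations (\ref{Y3}) and (\ref{Y4}), and it maps to zero in $\Y$.
Thus $\Y\cong\Y^-\otimes R\otimes\Y^+$, which proves (iii).
\end{proof}

\subsection{Description of the center}

When $\ve_2=0$, we put $L(X,Y)=\F(M)$, where $M$ is the simple $\mathbf{H}_n$-module corresponding to $(X,Y)\in\CM_n$.

\begin{thm}\label{thm:center}
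\begin{enumerate}
\item If $\ve_2\neq0$, the center of $\Y$ is the polynomial algebra $\C[c,z_{0,0}]$.
\item If $\ve_2=0$, the center of $\Y$ is the polynomial algebra in $c$ and all $z_{k,r}$, and $\Y$ is free over it.
\item If $\ve_2=0$, then $z_{k,r}$ acts on $L(X,Y)$ by $\tr(X^kY^r)$.
\end{enumerate}
\end{thm}

\begin{proof}
We first show that the listed elements are central.
By (\ref{eq:psi}) and (\ref{eq:z0}), $z_{0,0}$ is always central, and all $z_{0,r}$ are central if $\ve_2=0$.

Let $\ve_2=0$ and $k>0$.
Then $p_k$ is central in $\mathbf{H}_n$ for every $n$.
So the image of $z_{k,0}$ in $\bY$ is central by Theorem~\ref{thm:PBW} (i).
Since $z_{k,0}\in\Y^+$, its commutator with any generator $x^\pm_{j,r}$ or $h_{j,r}$ lies in $R_j\Y^+$, by (\ref{eq:log}) and (\ref{eq:tri}).
This subspace injects into $\bY$ by Theorem~\ref{thm:PBW} (ii).
Hence $z_{k,0}$ is central in $\Y$.
The case $k<0$ is the same.
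Derivations preserve the center, so all $z_{k,r}$ are central.

Next we determine the center of $\bY$.
The center of $U(\fsl_N\otimes A)$ is $\C$.
Indeed, let $Q$ be an invariant in the symmetric algebra, and apply $x\otimes\eta^m$ with $m$ large.
The coefficients of the new variables give
\[
\sum_{x'}\frac{\partial Q}{\partial(x'\otimes a)}\,[x,x']=0
\]
for every $x\in\fsl_N$ and every monomial $a$, where $x'$ runs over a basis of $\fsl_N$.
So $Q$ is constant.
Consequently the center of $U(\fgl_N\otimes A)$ is the symmetric algebra $S(A)$ on the scalar matrices.

Let $z\in\bY$ be central, and let $P\in S(A)$ be its symbol in the sense of Theorem~\ref{thm:PBW} (i).
If $\ve_2=0$, we subtract a polynomial in the $z_{k,r}$ with the same symbol.
By induction on the order, $z$ is a polynomial in the $z_{k,r}$.
If $\ve_2\neq0$, then $\rho_n^{\rm top}(z)$ is central in $e\mathbf{H}e$ by Proposition~\ref{prop:top}, so it is a scalar.
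Thus the image of $P$ in $(A^{\otimes n})^{\fS_n}$ is a constant for every $n$.
By Lemma~\ref{lem:sym}, $P$ is a polynomial in the basis element $1\in A$.
Hence $z$ has order $0$ and is a polynomial in $z_{0,0}$.

Now let $Z'$ be the central subalgebra of $\Y$ described in (i) or (ii).
By Theorem~\ref{thm:PBW} (iii), $Z'$ is a polynomial algebra, and $\Y$ is free over $Z'$ with a basis containing $1$.
Suppose that a central element lies outside $Z'$.
Subtract its component along $1$, and divide by the largest possible power of $c$.
The result is central, and its image in $\bY$ lies outside the image of $Z'$.
This contradicts the previous paragraph, and proves (i) and (ii).

For (iii), we first claim that $p_k$ and $\sum_ay_a^r$ act on $M$ by $\tr X^k$ and $\tr Y^r$.
Both sides are regular functions on $\CM_n$, so it suffices to consider a generic point.
There $M$ is induced from a generic character of $\C[X_1^{\pm1},\dots,X_n^{\pm1}]$.
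The eigenvalues of $X_1$ on $M^{\fS_{n-1}}$ are then the $n$ coordinates of this character.
The same holds for $y_1$, because $M$ is also a generic principal series module of the degenerate affine Hecke algebra.
This proves the claim, and with it (iii) for $k=0$.

Let $k\neq0$, and let $e'$ be the symmetrizer of $\fS_{n-1}$.
The claim says that $p_k=\operatorname{Trd}(X_1^ke')$, where $\operatorname{Trd}\colon\mathbf{H}\to Z(\mathbf{H})$ is the reduced trace.
The reduced trace of an Azumaya algebra commutes with derivations.
By (\ref{eq:delta}) we obtain
\[
\rho_n(z_{k,r})=k^{-1}\operatorname{Trd}\bigl(\delta_r(X_1^k)\,e'\bigr)=\tr(X^kY^r). \qedhere
\]
\end{proof}

\section{Finite-dimensional representations}\label{sec:fd}

In this section $\ve_2=0$.
By Proposition~\ref{prop:noncrit}, every finite-dimensional $\Y$-module is a $\bY$-module.

\subsection{Highest weights}

\begin{prop}\label{prop:weight}
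Let $L$ be a finite-dimensional simple $\Y$-module.
Then there is an integer $n\geq0$ such that $L_{n\varpi_1}\neq0$, all weights of $L$ are weights of $V^{\otimes n}$, and $z_{0,0}$ acts by $n$.
\end{prop}

\begin{proof}
By Theorem~\ref{thm:PBW} (i) we may regard $\bY$ as a subalgebra of $\prod_n\Sch_n$.
It contains all $E_{jj}(k)$, because it contains their traceless parts and the $z_{k,0}$.
It contains the $\theta_i$ by (\ref{eq:theta}) and the equality $z_{0,1}=\sum_i\theta_i$.
These elements have weight zero, and the identities of Lemma~\ref{lem:comm} hold in $\bY$.

Let $\lambda$ be a maximal weight of $L$.
Then $\lambda$ is dominant, and $E_{ij}(p)$ kills $L_\lambda$ for $i<j$.
Hence for $j\geq2$ the product $E_{1j}(p)E_{j1}(k-p)$ acts on $L_\lambda$ as $E_{11}(k)-E_{jj}(k)$.
Lemma~\ref{lem:comm} gives
\[
[\theta_1,E_{jj}(k)]=-\hbar k\,E_{jj}(k)\quad\text{on }L_\lambda\qquad(j\geq2,\ k\geq1).
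\]
So for $2\leq j<N$ and $k\geq1$, the operator $H_j(k)$ on $L_\lambda$ is an eigenvector of $\ad\theta_1$ with nonzero eigenvalue.
As $L_\lambda$ is finite-dimensional, $H_j(k)$ is nilpotent on it.

Fix such a $j$, and take a common eigenvector in $L_\lambda$ of the $H_j(k)$, $k\in\Z$.
It is a highest weight vector in a finite-dimensional module over the loop algebra of $\fsl_2$.
By the classification of the simple modules of this algebra \cite{C}, the eigenvalue of $H_j(k)$ is $\zeta_1^k+\cdots+\zeta_m^k$, where $m=\lambda(H_j)$ and $\zeta_1,\dots,\zeta_m\in\C^\times$.
These power sums vanish for all $k\geq1$, so $m=0$.
Thus $\lambda=n\varpi_1$ for some $n\geq0$.

The module $L$ is generated by $L_\lambda$.
By (\ref{eq:gr}), $\Y$ is spanned by monomials in weight vectors in which the factors of positive $\fsl_N$-weight stand on the right.
So all weights of $L$ are at most $n\varpi_1$.
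The set of weights is stable under $\fS_N$, hence it consists of weights of $V^{\otimes n}$.
By Proposition~\ref{prop:top}, $z_{0,0}$ acts on $L_\lambda$ by $\rho_n^{\rm top}(z_{0,0})=n$.
Since $z_{0,0}$ is central, it acts by $n$ on all of $L$.
\end{proof}

\subsection{Classification}

\begin{thm}\label{thm:class}
The functor $\F$ gives an equivalence
\[
\bigoplus_{n\geq0}\{\text{finite-dimensional $\mathbf{H}_n$-modules}\}\ \cong\ \{\text{finite-dimensional $\Y$-modules}\}.
\]
Both sides are equivalent to the category of coherent sheaves with finite support on $\bigsqcup_n\CM_n$.
The modules $L(X,Y)$ form a complete set of pairwise nonisomorphic finite-dimensional simple modules.
For $(X,Y)\in\CM_n$ we have $L(X,Y)\cong V^{\otimes n}$ as an $\fsl_N$-module.
\end{thm}

\begin{proof}
By Proposition~\ref{prop:weight}, the category of finite-dimensional $\Y$-modules is the direct sum of the subcategories $\mathcal{M}_n$ $(n\geq0)$ on which $z_{0,0}-n$ is nilpotent.
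The same proposition shows that every composition factor of an object of $\mathcal{M}_n$ has a nonzero space of weight $n\varpi_1$, and that all its weights are weights of $V^{\otimes n}$.

By Proposition~\ref{prop:top}, the assignment $T(L)=L_{n\varpi_1}$ is a functor from $\mathcal{M}_n$ to finite-dimensional $e\mathbf{H}_ne$-modules.
It is exact and kills no nonzero object.
Hence it is faithful, and a morphism is an isomorphism as soon as its image under $T$ is.

The functor $\F$ takes finite-dimensional $\mathbf{H}_n$-modules to $\mathcal{M}_n$, and $T\F(M)=eM$.
By Theorem~\ref{thm:EG} (ii), $T\F$ is an equivalence.
Since $T$ is faithful, $\F$ is fully faithful.

Let $L\in\mathcal{M}_n$.
Choose $M$ together with an isomorphism $T(L)\cong eM$ of $e\mathbf{H}_ne$-modules.
Let $\Gamma$ be its graph, and let $L'$ be the submodule of $L\oplus\F(M)$ generated by $\Gamma$.
Then
\[
T(L')=\Y[0]\,\Gamma=\Gamma .
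\]
Hence both projections $L'\to L$ and $L'\to\F(M)$ become isomorphisms under $T$.
They are therefore isomorphisms, and $L\cong\F(M)$.
This proves the first equivalence.

The second equivalence and the list of simple modules follow from Theorem~\ref{thm:EG}.
A simple $\mathbf{H}_n$-module $M$ is the regular representation of $\fS_n$, so $(M\otimes V^{\otimes n})^{\fS_n}\cong V^{\otimes n}$.
\end{proof}

\begin{cor}
\begin{enumerate}
\item On the line of highest weight in $L(X,Y)$, the series $h_1(u)$ acts by $\det(u+\hbar-Y)/\det(u-Y)$.
\item A finite-dimensional simple module is determined by its central character.
\item For $L=L(X,Y)$ with $(X,Y)\in\CM_n$, we have $\dim\Ext^1_{\Y}(L,L)=2n$.
There are no nontrivial extensions between nonisomorphic finite-dimensional simple modules.
\item The intersection of the annihilators of all finite-dimensional simple modules is the ideal $(c)$.
\end{enumerate}
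\end{cor}

\begin{proof}
Assertion (i) follows from (\ref{eq:h}), since $\sum_ay_a^r$ acts by $\tr Y^r$.

For (ii), note that $z_{0,0}$ determines $n$.
The symbols of the $\rho_n^{\rm top}(z_{k,r})$ generate $\gr e\mathbf{H}_ne$ by Lemma~\ref{lem:sym}.
So the center of $\Y$ maps onto $e\mathbf{H}_ne\cong\C[\CM_n]$ and separates the points of $\CM_n$.

Assertion (iii) follows from Theorem~\ref{thm:class}, because $\CM_n$ is smooth of dimension $2n$.

Finally, $\mathbf{H}_n$ is an Azumaya algebra over a reduced finitely generated ring, so its simple modules separate its elements.
Thus the modules $L(X,Y)$ with $(X,Y)\in\CM_n$ separate the elements of $\Sch_n$.
Assertion (iv) now follows from Theorem~\ref{thm:PBW} (i).
\end{proof}

\end{document}
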